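\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\hx}{\hat\xi}
\newcommand{\bb}{\bar\beta}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\textbf{Transport by supOU velocity fields:\\ Lagrangian limit theorems in the infinite variance case}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract:} An integrated superposition of Ornstein--Uhlenbeck type processes (supOU) is the path of a particle in a flow that does not vary in space. We consider the nonlinear problem in which the flow does vary. It is an incompressible superposition of eddies with heavy-tailed amplitudes, and an eddy of radius $R$ lives for a time $R^z$, $0<z<1$. We find the scaling limit of the particle throughout the long memory range, apart from the boundaries between regimes. No small parameter or molecular diffusion is used. The limit is one of two stable L\'evy processes, a stable process with dependent increments, or fractional Brownian motion. The phase diagram differs from that of the integrated supOU process: the tail index $\gamma$ of the velocity is replaced by $(1-z)\gamma+z(1+\alpha)$, where $\alpha$ is the memory parameter. A velocity without a mean may therefore produce a Gaussian limit. We also prove that the particle is intermittent, with a scaling function that has up to three slopes.

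\section{Introduction}\label{sec1}

A \textit{supOU} process \cite{BN} is a stationary process of the form
\begin{equation*}
X(t)=\int_0^\infty\int_{-\infty}^t e^{-\xi(t-s)}\Lambda(d\xi,ds).
\end{equation*}
Here $\Lambda$ is a L\'evy basis with control measure $\xi\pi(d\xi)ds$, Gaussian variance $b$ and L\'evy measure $\mu$. The probability measure $\pi$ sets the dependence, and $b$ and $\mu$ set the marginal law up to location.

Grahovac, Leonenko and Taqqu \cite{GLT19,GLT20} studied the integrated process $X^*(t)=\int_0^tX(s)ds$. When the variance is infinite, its limit is decided by $b$, by the tail index $\gamma$ of $\mu$, by the index $\beta$ of $\mu$ at zero and by the index $\alpha$ of $\pi$ at zero. The possible limits are
\begin{itemize}
\item a $\gamma$-stable or a $(1+\alpha)$-stable L\'evy process,
\item a $\beta$-stable process with dependent increments,
\item fractional Brownian motion.
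\end{itemize}
The moments of $X^*$ are intermittent \cite{GLT21}. Grahovac and Miki\'c \cite{GM} recently extended the limit theorems to general mixed moving averages.

One motivation for this theory is turbulence. If $X$ is the velocity measured at a fixed point, then $X^*$ is an \textit{Eulerian} quantity. Transport is a \textit{Lagrangian} question, since a particle feels the velocity at its own position. To pose this question we give each Ornstein--Uhlenbeck component a shape in $\R^d$, $d\geq2$. An \textit{eddy} $w=(\xi,y,u)$ has a rate $\xi$, a center $y$, a divergence-free profile $u$ and the radius $R=\xi^{-1/z}$. Put
\begin{equation*}
u_w(x)=u\Big(\frac{x-y}{R}\Big),\qquad \rho(dw)=\pi(d\xi)\,R^{-d}dy\,\sigma(du),
\end{equation*}
where $\sigma$ is the law of the profile. Let $\Lambda$ now have control measure $\xi\rho(dw)ds$ and triplet $(0,b,\mu)$. The \textit{supOU velocity field} is
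\begin{equation}\label{field}
V(t,x)=\int\int_{-\infty}^t e^{-\xi(t-s)}u_w(x)\,\Lambda(dw,ds).
\end{equation}
It is stationary in time and space and incompressible, and each coordinate of $X(t)=V(t,0)$ is a supOU process. Poisson eddy fields of this kind are known as \c{C}inlar flows, see \cite{Ca}. Kolmogorov's scaling corresponds to $z=2/3$. We study the solution of
\begin{equation}\label{ode}
Y(t)=\int_0^tV(s,Y(s))\,ds .
\end{equation}
The process $Y$ is a nonlinear functional of $\Lambda$, so the cumulant calculations used for $X^*$ do not apply to it.

Anomalous limits for \eqref{ode} have mostly been obtained in Gaussian fields. Avellaneda and Majda \cite{AM} solved the case of shear flows. Fannjiang \cite{F} proposed a phase diagram for isotropic flows, and Komorowski and Olla \cite{KO} proved bounds on the exponent. With a small parameter in front of the velocity, Fannjiang and Komorowski \cite{FK00,FK03} proved convergence to fractional Brownian motion, and Komorowski and Talarczyk \cite{KT} found a non-Gaussian limit for a field in the second Wiener chaos. For steady flows with molecular diffusion see \cite{ABK}. Transport by heavy-tailed noise was recently explored numerically by Cifani, Flandoli and Marino \cite{CFM}. We know of no earlier limit theorem for \eqref{ode} in a field with infinite variance and long memory.

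We show that $Y$ also has four types of limits, but that $X^*$ may predict both the wrong exponent and the wrong type. An eddy cannot carry a particle farther than its own diameter, so a long flight needs an eddy that is both fast and wide. This mixes the tails with the memory and produces the index
\begin{equation}\label{gz}
\gamma_z=(1-z)\gamma+z(1+\alpha).
\end{equation}

The main difficulty is to show that all the other eddies are negligible, although they overlap and their speeds need not have a mean. We use two tools. The first is a decomposition into a forward and a backward martingale, an idea of Lyons and Zheng \cite{LZ} (see also \cite{KV,SVY}). A L\'evy-driven Ornstein--Uhlenbeck process is not reversible, and we obtain the backward martingale from the fact that the present amplitude of an eddy does not reveal its age. The second is a change of coordinates, defined by a first-passage problem, that collapses every small fast eddy to a point. Test functions that are constant on vortices appear in \cite{FP}, and the separation of a slow part from a variationally bounded remainder appears in \cite{F}.

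Section \ref{sec2} states the assumptions and Section \ref{sec3} the results. Examples follow in Section \ref{sec4} and proofs in Section \ref{sec5}.

\section{Basic assumptions}\label{sec2}

The following assumptions hold throughout. The letters $c$ and $C$ denote positive constants that depend only on the model.

\subsection{The eddies}
We take $0<z<1$. The probability measure $\sigma$ is carried by smooth divergence-free fields $u$ that vanish outside the unit ball and satisfy $|u|\leq1$. Their derivatives of each order are bounded uniformly in $u$. The law $\sigma$ is invariant under $u\mapsto-u$, and $\sigma\neq\delta_0$. Isotropy is not required.

Let $\Delta_u(s,y)$ be the displacement at time $s$ of the solution of $\dot x=u(x)$ started at $y$. Then
\begin{equation}\label{Delta}
|\Delta_u(s,y)|\leq\min(s,2)\,\1_{\{|y|<1\}}.
\end{equation}
We write $\langle F\rangle=\iint F(u,y)\,dy\,\sigma(du)$.

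\subsection{Dependence structure}
The measure $\pi$ is carried by $(0,1]$, so that $R\geq1$. It has a density $p$ such that, for some constants $\alpha,\ell>0$,
\begin{equation*}
p(\xi)\leq C\xi^{\alpha-1}\qquad\text{and}\qquad p(\xi)\sim\alpha\ell\,\xi^{\alpha-1}\quad\text{as }\xi\to0 .
\end{equation*}
Long memory corresponds to $\alpha<1$.

\subsection{The L\'evy measure}
Signs can be absorbed in $u$, so we let $\mu$ be carried by $(0,\infty)$. Its tail $M(a)=\mu([a,\infty))$ satisfies
\begin{equation*}
M(a)\sim c_\infty a^{-\gamma}\ \text{ as }a\to\infty,\qquad M(a)\sim c_0a^{-\beta}\ \text{ as }a\to0,
\end{equation*}
where $0<\gamma<2$, $0\leq\beta<2$ and $c_0,c_\infty>0$. We also assume that $\mu$ has a nonincreasing density $m$. Put $h=M/m$. By monotonicity and the monotone density theorem \cite[Section 1.7.3]{BGT}, $h(a)\asymp a$ on $[1,\infty)$ and $h$ is bounded on $(0,1]$. If $\beta>0$, then $h(a)\leq Ca$ on $(0,1]$.

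The Gaussian part and the small jumps are treated together by setting
\begin{equation*}
\bb=\begin{cases}2,&b>0,\\ \max(\beta,1),&b=0,\end{cases}
\qquad\qquad
G(a)=\begin{cases}a^{-\bb},&a\leq1,\\ a^{-\gamma},&a>1.\end{cases}
\end{equation*}
The bounds on $M$ and $h$ give, for all $a>0$,
\begin{equation}\label{G}
M(a)+\int_a^\infty\frac{M(r)}{r}dr+\frac{1}{a^2}\Big(b+\int_0^a(r+h(r))M(r)\,dr\Big)\leq C\,G(a).
\end{equation}

\section{Main results}\label{sec3}

Three mechanisms compete, each with its own exponent:
\begin{itemize}
\item a single eddy that turns the particle around its center gives $1/\gamma_z$, see \eqref{gz},
\item a single long-lived eddy that pushes it along a straight line gives $1/(1+\alpha)$,
\item the sum of many weak and very wide eddies gives $1-\alpha/\bb$.
\end{itemize}
Let
\begin{equation}\label{H}
H=\max\Big\{\frac1{\gamma_z},\ \frac1{1+\alpha},\ 1-\frac{\alpha}{\bb}\Big\}.
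\end{equation}
If $\alpha<1$, then $H>1/2$. We use the notation
\begin{equation*}
k_q=\int_0^\infty\frac{1-\cos r}{r^{1+q}}dr,\qquad f_t(\xi,s)=\int_0^te^{-\xi(r-s)}\1_{\{r>s\}}dr .
\end{equation*}

\begin{theorem}\label{thm1}
Almost surely, \eqref{ode} has a unique solution on $[0,\infty)$. Suppose that $H>1/2$ and that only one of the three numbers in \eqref{H} equals $H$. Then, as $T\to\infty$,
\begin{equation*}
\big\{T^{-H}Y(Tt)\big\}\overset{fdd}{\to}\{Z(t)\},
\end{equation*}
where $Z$ is as follows.
\begin{enumerate}[(I)]
\item If $H=1/\gamma_z$, then $Z$ is the symmetric $\gamma_z$-stable L\'evy process with
\begin{equation*}
\log\E e^{i\zeta\cdot Z(1)}=-\alpha\ell z\gamma c_\infty k_{\gamma_z}\int_0^\infty\big\langle|\zeta\cdot\Delta_u(s,y)|^{\gamma_z}\big\rangle\frac{ds}{s^{1+\gamma}} .
\end{equation*}
\item If $H=1/(1+\alpha)$, that is $\bb<1+\alpha<\gamma$, then $Z$ is the symmetric $(1+\alpha)$-stable L\'evy process with
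\begin{equation*}
\log\E e^{i\zeta\cdot Z(1)}=-\alpha\ell k_{1+\alpha}\big\langle|\zeta\cdot u(y)|^{1+\alpha}\big\rangle\int_0^\infty a^{1+\alpha}\mu(da).
\end{equation*}
\item If $H=1-\alpha/\bb$, then the convergence also holds in $C([0,1],\R^d)$, and
\begin{equation}\label{Z}
\log\E e^{i\sum_j\zeta_j\cdot Z(t_j)}=-\alpha\ell\bar c\int_0^\infty\!\!\int_\R\Big\langle\Big|\sum_jf_{t_j}(\xi,s)\,\zeta_j\cdot u(y)\Big|^{\bb}\Big\rangle ds\,\xi^\alpha d\xi .
\end{equation}
\begin{enumerate}[({III}.a)]
\item If $b=0$, then $\bar c=c_0\beta k_\beta$ and $Z$ is a $\beta$-stable process with stationary dependent increments.
\item If $b>0$, then $\bar c=b/2$ and $Z$ is fractional Brownian motion with $H=1-\alpha/2$. The covariance matrix of $Z(1)$ is $\frac{b\ell\,\Gamma(1+\alpha)}{(1-\alpha)(2-\alpha)}\langle u(y)\otimes u(y)\rangle$.
\end{enumerate}
\end{enumerate}
\end{theorem}

In case (I) we have $\gamma<\gamma_z<1+\alpha$, so the integral is finite by \eqref{Delta}.

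The exponent of $X^*$ is given by \eqref{H} with $\gamma$ in place of $\gamma_z$, see \cite{GLT20} and, for the boundary $1/\gamma=1-\alpha/\beta$, \cite{GM}. Hence the Eulerian and Lagrangian exponents agree when the limit of $X^*$ is not the $\gamma$-stable L\'evy process. When it is, the particle is slower than $X^*$ by a power of $T$, and the $\gamma$-stable region is shared between cases (I) and (III). In case (I) the limit depends on the whole nonlinear flow of an eddy, through $\Delta_u$.

The second result concerns intermittency, which is called strong anomalous diffusion in the physics of transport \cite{CMMV}.

\begin{theorem}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, for $0<q<\min(2,\gamma+z\alpha)$,
\begin{equation*}
\tau(q):=\lim_{T\to\infty}\frac{\log\E|Y(T)|^q}{\log T}=\max\Big\{qH,\ \ q-\alpha,\ \ \gamma-\alpha+\frac{q-\gamma}{z}\Big\}.
\end{equation*}
\end{theorem}

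Thus $Y(T)$ has moments of some orders $q>\gamma$, although $X^*(T)$ has none. In case (II) all three slopes $H$, $1$ and $1/z$ occur. For $z=2/3$ the last slope is Richardson's exponent $3/2$.

\begin{remark}
We do not treat ties in \eqref{H}, the range $H\leq1/2$ (which requires $\alpha\geq1$), or $z\geq1$. The density of $\mu$ is not needed for $X^*$, but our proof uses it in an essential way, in Lemma \ref{lem:fb}.
\end{remark}

\section{Examples}\label{sec4}

In all examples $z=2/3$ and $\alpha<1$, so that $\gamma_z=(\gamma+2+2\alpha)/3$.

\subsection{Compound Poisson noise}
Let $b=0$ and $M(a)=(1+a)^{-\gamma}$. The limit is a stable L\'evy process of index $\min(\gamma_z,1+\alpha)$. For $\alpha=\gamma=1/2$, $X^*(T)$ is of order $T^2$, whereas $Y(T)$ is of order $T^{6/7}$.

\subsection{Stable noise}
Let $b=0$ and $M(a)=a^{-\gamma}$, so that $V$ is a symmetric $\gamma$-stable field. If $\gamma>1+\alpha$, case (III.a) applies and the limit is $\gamma$-stable. If $\gamma<1+\alpha$, case (I) applies, and the stable field produces a stable limit with a different index.

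\subsection{Cauchy noise with a Gaussian component}
Let $b>0$ and $M(a)=1/a$. Then $\E|V|=\infty$ and $X^*$ has a Cauchy limit for every $\alpha$. For the particle, $\gamma_z(1-\alpha/2)=1+\alpha(1-2\alpha)/6$. Its limit is therefore fractional Brownian motion if $\alpha<1/2$, and a $(1+2\alpha/3)$-stable L\'evy process if $\alpha>1/2$.

\section{Proofs}\label{sec5}

We start from the L\'evy--It\^o decomposition of $\Lambda$. Its jumps form a Poisson process of points $(\tau_i,w_i,a_i)$ with intensity $ds\,\xi\rho(dw)\mu(da)$. Eddy $i$ is born at time $\tau_i$ and then has amplitude $a_i(t)=a_ie^{-\xi_i(t-\tau_i)}$. The state at time $t$ is
\begin{equation*}
\omega_t=\sum_{\tau_i\leq t}\delta_{(w_i,a_i(t))},
\end{equation*}
and $\omega_t^i$ is $\omega_t$ with eddy $i$ removed. The substitution $\xi\,ds=da/a$ shows that $\omega_t$ is Poisson with intensity $\rho(dw)a^{-1}M(a)da$. It also shows that, given $\omega_t$, the initial amplitudes are independent with
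\begin{equation}\label{age}
P(a_i>a\mid\omega_t)=M(a)/M(a_i(t)),\qquad a\geq a_i(t).
\end{equation}
We use repeatedly Mecke's formula \cite[Theorem 4.1]{LP}: if $\omega$ is Poisson with intensity $\nu$, then $\E\sum_{e\in\omega}F(e,\omega)=\int\E F(e,\omega+\delta_e)\nu(de)$ for $F\geq0$.

For $B\subset(0,1]$ let $V^g_B$ be the Gaussian part of \eqref{field} restricted to $\xi\in B$. For a set $D$ of pairs $(\xi,a)$ let
\begin{equation*}
V_D(t,x)=\sum_{\tau_i\leq t}\1_D(\xi_i,a_i(t))\,a_i(t)\,u_{w_i}(x).
\end{equation*}
No compensation is needed, because $\sigma$ is symmetric. Eddies with amplitude above a given level are locally finite in space and time. If $D$ is bounded, the sum is the $L^2$ limit of the sums over $a_i(t)>\delta$, and $V_D$ and its spatial derivatives have moments of all orders. By Sobolev's inequality $V_D$ is smooth in $x$, and
\begin{equation*}
\E\int_0^T\sum_{j\in\mathbb Z^d}(1+|j|)^{-d-1}\|V_D(t,\cdot)\|^{d+1}_{C^1(j+[0,1]^d)}dt<\infty .
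\end{equation*}
So $\sup_x(|V_D|+|\nabla V_D|)/(1+|x|)$ is locally integrable in $t$. The same holds for $V^g_B$. It follows that \eqref{ode} has a unique maximal solution, and that
\begin{equation*}
V^{[k]}=V^g_{(0,1]}+V_{(0,1]\times(0,k]}
\end{equation*}
generates a global volume-preserving flow. On each bounded space-time set, $V^{[k]}=V$ for all large $k$.

Up to and including Lemma \ref{lem:red}, $Y$ denotes a trajectory of $V^{[k]}+U$. Here $U$ is a spatially stationary divergence-free field, independent of $\Lambda$, with $U$ and $\nabla U$ bounded. No constant depends on $k$ or $U$. A nonzero $U$ is needed only for Theorem \ref{thm2}. We fix $T\geq2$ and write
\begin{equation*}
\hx=\xi+1/T .
\end{equation*}

\subsection{The field seen from the particle}

We say that $Y$ is \textit{pinned at $t$} if $Y(t)=0$. It is pinned at $0$ unless we say otherwise. A function of the fields and of a point or a path is \textit{covariant} if it does not change when all of them are translated in space by the same vector. The first lemma is the classical stationarity of Lagrangian observations \cite{PS,Zi}.

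\begin{lemma}\label{lem:inv}
The law of a covariant functional of the fields and of $Y$ does not depend on the time at which $Y$ is pinned. In particular $f(t,Y(t))\overset{d}{=}f(t,0)$ for covariant $f$.
\end{lemma}

\begin{proof}
Let $F(y)\geq0$ be the value of such a functional on the trajectory that is at $y$ at time $t$. Let $\Theta$ be the flow from time $0$ to time $t$, and let $I=[0,1)^d$. The field $(F(y),\Theta(y)-y)$ is stationary and $\Theta$ preserves volume. Hence
\begin{align*}
\E F(\Theta(0))&=\sum_{j\in\mathbb Z^d}\E\int_IF(\Theta(y))\1_{I+j}(\Theta(y))dy\\
&=\sum_{j\in\mathbb Z^d}\E\int_{I-j}F(\Theta(y))\1_I(\Theta(y))dy=\E F(0).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:fb}
Let $g(w,a,\omega,x)$ be covariant, with $\E\int(|g|+g^2)(w,a,\omega_0,0)\,\xi\rho(dw)\mu(da)<\infty$. Put
\begin{align*}
I^-(t)&=\int_0^t\sum_{\tau_i\leq s}\frac{\xi_ia_i(s)}{h(a_i(s))}\,g(w_i,a_i(s),\omega_s^i,Y(s))\,ds,\\
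I^+(t)&=\int_0^t\int g(w,a,\omega_s,Y(s))\,\xi\rho(dw)\mu(da)\,ds .
\end{align*}
Then
\begin{equation*}
\E\sup_{t\leq T}|\Sigma(t)-I^\pm(t)|^2\leq CT\,\E\int g^2(w,a,\omega_0,0)\,\xi\rho(dw)\mu(da),
\end{equation*}
where $\Sigma(t)=\sum_{0<\tau_i\leq t}g(w_i,a_i,\omega^i_{\tau_i},Y(\tau_i))$. The same bound therefore holds for $I^--I^+$.
\end{lemma}

\begin{proof}
When $Y$ is pinned at $0$, it is predictable for the filtration generated by the past births, the Gaussian noise and $U$. So $\Sigma-I^+$ is a martingale. By Lemma \ref{lem:inv}, the expected sum of the squared jumps of $\Sigma$ on $[0,T]$ is $T\,\E\int g^2\xi\,d\rho\,d\mu$. Doob's inequality gives the bound for $I^+$.

Now pin $Y$ at $T$. Let $\mathcal G_r$ be the completed $\sigma$-field generated by $\omega_T$, the Gaussian noise, $U$ and the times $\max(\tau_i,T-r)$ of the eddies in $\omega_T$. It determines $\omega_s$, and hence $Y(s)$, for $s\in[T-r,T]$. The processes $\omega_{T-r}$ and $Y(T-r)$ are left-continuous in $r$, so they are predictable. By \eqref{age}, as $r$ increases the eddies disappear independently, and eddy $i$ does so with hazard rate
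\begin{equation*}
\xi_ia\,m(a)/M(a)=\xi_ia/h(a),\qquad a=a_i(T-r).
\end{equation*}
So $I^-(T)-I^-(T-r)$ is the $\mathcal G_r$-compensator of $\Sigma(T)-\Sigma((T-r)-)$. The resulting martingale has the same jumps as $\Sigma$. Apply Doob's inequality to it, and use Lemma \ref{lem:inv} to return to the path pinned at $0$.
\end{proof}

\subsection{The weak eddies}

\begin{lemma}\label{lem:weak}
Let $a_0$ be a bounded positive function on $B\subset(0,1]$. Let $D\subset\{\xi\in B,\ a\leq a_0(\xi)\}$ and $B'\subset B$. Let $\phi(\omega,x)\in\R^d$ be bounded and covariant, and suppose that it does not depend on the profiles of the eddies. Suppose that $\E|\phi(\omega_0,0)|^2\leq\eps$, and that $\E|\phi(\omega_0+\delta_{(w,a)},0)|^2\leq\eps$ whenever $(\xi,a)\in D$. Then
\begin{equation*}
\E\sup_{t\leq T}\Big|\int_0^t\phi(\omega_s,Y(s))\cdot(V_D+V^g_{B'})(s,Y(s))\,ds\Big|^2\leq C\eps\int_B\frac{T}{\hx}\,a_0(\xi)^2G(a_0(\xi))\,\pi(d\xi).
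\end{equation*}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality and Lemma \ref{lem:inv}, the left side is at most $T^2\E|\phi\cdot(V_D+V^g_{B'})|^2$, evaluated at $(0,0)$. The signs of the profiles are independent and symmetric, so the cross terms vanish. Mecke's formula then gives the bound
\begin{equation}\label{crude}
C\eps T^2\Big(\int_DaM(a)\,da\,\pi(d\xi)+b\pi(B')\Big).
\end{equation}
By \eqref{G} this settles the rates $\xi\leq1/T$. We may thus assume that $B\subset(1/T,1]$, where $\hx\leq2\xi$.

For the jump part, apply Lemma \ref{lem:fb} to
\begin{equation*}
g=\1_D(\xi,a)\1_{\{a>\delta\}}\,\xi^{-1}h(a)\,\phi(\omega+\delta_{(w,a)},x)\cdot u_w(x).
\end{equation*}
This function is odd in $u$, so $I^+=0$, while $I^-$ is the integral of $\phi\cdot V_{D\cap\{a>\delta\}}$. Since $h^2m=hM$, we obtain the bound $C\eps T\int_D\xi^{-1}h(a)M(a)\,da\,\pi(d\xi)$. Let $\delta\to0$ with the help of \eqref{crude}, and apply \eqref{G}.

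For the Gaussian part, regard $\phi(\omega_t,x)$ as a stationary field $\phi(t,x)$ independent of the Gaussian noise. Mollification in $(t,x)$ does not increase $\E|\phi|^2$, and the mollified fields converge in $L^2(P)$. By Lemma \ref{lem:inv} we may therefore take $\phi$ smooth. Define $\Psi$ like $V^g_{B'}$, with an additional factor $\xi^{-1}$ in the integrand. By Kolmogorov's criterion, $\Psi$ and $\nabla\Psi$ are continuous. For a partition $(t_j)$ of $[0,T]$ put
\begin{equation*}
N_j^\pm(x)=\pm\big(\Psi(t_{j+1},x)-\Psi(t_j,x)\big)+\int_{t_j}^{t_{j+1}}V^g_{B'}(s,x)\,ds .
\end{equation*}
By the Langevin equation, $N_j^+(x)$ is the integral of $\1_{B'}(\xi)\xi^{-1}u_w(x)$ against the Gaussian noise on $(t_j,t_{j+1}]$. It is centered and independent of the Gaussian fields up to time $t_j$. Its variance is at most $Cb(t_{j+1}-t_j)\int_{B'}\xi^{-1}\pi(d\xi)$. The Gaussian fields are jointly reversible, since time enters their covariances only through $e^{-\xi|t-t'|}$. Hence $N^-_j$ has the same law as $N_j^+$ and is independent of the fields from time $t_{j+1}$ on. Consequently the terms
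\begin{equation*}
\phi(t_j,Y(t_j))\cdot N_j^+(Y(t_j))\qquad\text{and}\qquad\phi(t_{j+1},Y(t_{j+1}))\cdot N_j^-(Y(t_{j+1}))
\end{equation*}
are forward martingale differences when $Y$ is pinned at $0$, and backward martingale differences when $Y$ is pinned at $T$, respectively. By Doob's inequality and Lemma \ref{lem:inv}, the maxima of both partial sums have second moment at most $C\eps bT\int_{B'}\xi^{-1}\pi(d\xi)$.

Add the two sums and let the mesh tend to zero. The terms with $\Psi$ cancel in the limit, because $Y$ has finite variation and $\Psi,\nabla\Psi$ are uniformly continuous on compact sets. The other terms converge to $2\int\phi\cdot V^g_{B'}\,ds$. Fatou's lemma and \eqref{G} finish the proof.
\end{proof}

\subsection{The strong eddies}

Fix $1\leq K\leq\lambda$ and put
\begin{equation*}
\vartheta(\xi)=\hx\,\min\{\max(R,K),\lambda\}.
\end{equation*}
An eddy with current amplitude $a$ is \textit{weak} if $a\leq\vartheta(\xi)$. Otherwise it is \textit{strong} if $R\leq\lambda$ and \textit{large} if $R>\lambda$. A strong eddy has $a>\xi R\geq1$. The fraction of space covered by strong eddies of radius about $R$ is at most of order
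\begin{equation*}
v(R)=R^{-z\alpha}(R^{1-z}+R/T)^{-\gamma}.
\end{equation*}
With $s_0=\gamma_z-z>0$ we have $v(R)\leq R^{-s_0}$ and $v(2R)\leq2^{-s_0}v(R)$.

A \textit{dense chain} from $x$ is a finite sequence of distinct strong eddies, with centers $y_j$ and radii $R_j$, such that
\begin{equation*}
|x-y_1|+\sum_j|y_{j+1}-y_j|\leq4\sum_jR_j .
\end{equation*}
Let $S(\omega,x)$ be the supremum of $\sum_jR_j$ over the dense chains from $x$, with $S=0$ if there is none. The next estimate is of the type used for greedy paths \cite{GoM}.

\begin{lemma}\label{lem:chain}
There are constants $K_0,C_1\geq1$ such that, for $K\geq K_0$ and $l\geq1$,
\begin{equation*}
P\Big(\sup_{0\leq t\leq1,\,|x|\leq l}S(\omega_t,x)>l\Big)\leq Cv(l)\1_{\{l<C_1\lambda\}}+Cl^{-3}.
\end{equation*}
Moreover, $P(\sup_{|x|\leq1}S(\omega_0,x)>0)\to0$ as $K\to\infty$, uniformly in $T$ and $\lambda$.
\end{lemma}

\begin{proof}
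Consider the eddies that are strong at some time in $[0,1]$. By \eqref{G}, the centers of those with $2^j\leq R<2^{j+1}$ form a Poisson process with intensity at most $2^{-jd}v_j$, where
\begin{equation*}
v_j=Cv(2^j)\min(1,2^j/K)^\gamma .
\end{equation*}
As $K\to\infty$ we have $\sum_jv_j^{1/(2d)}\to0$, and eventually $v_j\leq2^{-(j+1)s_0/2}$ for all $j\geq0$. Both facts are uniform in $T$ and $\lambda$.

Let $\mathcal A_l$ be the event that some polygonal line from the origin, of length at most $9l$, visits the centers of eddies with total radius at least $l$. Let $N_j$ be the largest number of centers of class $j$ on a line of this length. The set $\{\sum_{i\leq n}|x_i|\leq9l\}\subset\R^{nd}$ has volume $(Cl)^{nd}/(nd)!$. Counting ordered $n$-tuples gives
\begin{equation*}
P(N_j\geq n)\leq\big(C_0v_j(l2^{-j}/n)^d\big)^n .
\end{equation*}
For $2^j\leq l$ put $n_j=(32/s_0)(l2^{-j})^{1/2}+C_0^{1/d}v_j^{1/(2d)}l2^{-j}$. Since $(j+1)(l2^{-j})^{1/2}\geq\frac12\log_2(2l)$,
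\begin{equation*}
P(N_j\geq n_j)\leq v_j^{n_j/2}\leq(2l)^{-4}.
\end{equation*}
So, outside an event of probability $Cl^{-3}$, the classes with $2^j\leq\delta l$ contribute a total radius of at most
\begin{equation*}
\sum_{2^j\leq\delta l}2^{j+1}n_j\leq Cl\Big(\sqrt\delta+\sum_jv_j^{1/(2d)}\Big).
\end{equation*}
This is less than $l$ if $\delta$ is a small constant and $K$ is large. Then $\mathcal A_l$ requires an eddy of a class with $2^j>\delta l$ centered in the ball $B(0,9l)$. This has probability at most $Cv(l)$, and it is impossible if $\delta l\geq\lambda$. Thus $P(\mathcal A_l)$ obeys the bound in the lemma, with $C_1=1/\delta$.

A dense chain from a point $|x|\leq l$ with total radius in $[2^il,2^{i+1}l)$ forces $\mathcal A_{2^il}$. Summation over $i\geq0$ proves the first claim. All radii are at least $1$, so the second probability is at most $\sum_iP(\mathcal A_{2^i})$. Each term is at most $C2^{id}\sum_jv_j$, which tends to zero, and dominated convergence applies.
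\end{proof}

From now on $K\geq K_0$. In particular $S$ is almost surely bounded on bounded space-time sets.

We now build coordinates in which the fastest strong eddies do not move the particle. For a strong eddy put $\chi_i=\min\{1,a/\vartheta(\xi_i)-1\}$, where $a$ is its current amplitude. A \textit{route} from $x$ is a sequence $x=p_0,q_1,p_1,\dots,q_n,p_n$, $n\geq0$, together with distinct strong eddies $i_1,\dots,i_n$, such that $q_j$ and $p_j$ lie in the closed ball of eddy $i_j$. For a coordinate vector $e$ define
\begin{equation*}
\Phi^e(\omega,x)=\inf_{\text{routes}}\Big\{e\cdot p_n+2\sum_j|q_j-p_{j-1}|+4\sum_jR_{i_j}(1-\chi_{i_j})\Big\}.
\end{equation*}
Write $l=\sum_j|q_j-p_{j-1}|$ and $r=\sum_jR_{i_j}$. The cost of a route is at least $e\cdot x+l-2r$. A route that costs no more than the empty one therefore has $l\leq2r$, and its eddies form a dense chain. So only finitely many eddies matter on a bounded set, and the infimum is attained. The function $\Phi^e$ has the following properties.

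\begin{enumerate}[(a)]
\item We have $0\leq e\cdot x-\Phi^e\leq2S$, and $\Phi^e$ is $2$-Lipschitz in $x$. The function $\Phi^e-e\cdot x$ is covariant and does not depend on the profiles. We set $\nabla\Phi^e=0$ where the gradient does not exist.

\item $\Phi^e$ is constant on the ball of any eddy with $\chi_i=1$. Indeed, let $x$ and $x'$ lie in that ball and take a route from $x'$. Starting at $x$, we can pass at no cost to $x'$ or, if the route uses eddy $i$, to the point where it leaves that eddy.

\item Put $D\Phi(w,a,\omega,x)=\Phi^e(\omega+\delta_{(w,a)},x)-\Phi^e(\omega,x)\leq0$. Deleting an eddy from a route raises the cost by at most $4R\chi$. So $D\Phi$ vanishes for $a\leq\vartheta$, is $4R/\vartheta$-Lipschitz in $a$, and is constant for $a\geq2\vartheta$. If some optimal route avoids the added eddy, then $D\Phi$ takes its maximal value $0$, and $\partial_aD\Phi=0$ wherever it exists. Let $\mathcal I(\omega,x)$ be the set of eddies that lie on every optimal route. Then
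\begin{equation*}
|D\Phi|+h(a)|\partial_aD\Phi|\leq CR\,\1\{(w,a)\in\mathcal I(\omega+\delta_{(w,a)},x)\}.
\end{equation*}
\end{enumerate}
Let $\Phi$ be the vector with components $\Phi^e$.

\subsection{Reduction to the large eddies}

Define
\begin{gather*}
n(R)=(1+TR^{-z})v(R),\qquad\Xi(\lambda)=TK^2+\int_1^\lambda Rn(R)\,dR,\\
Q(\lambda,\lambda';\xi_0)=\int_{\xi_0}^{\lambda^{-z}}T\hx\,G(\lambda'\hx)\,\pi(d\xi).
\end{gather*}
We omit $\xi_0$ when it is zero. Note that
\begin{equation}\label{n}
n(R)\asymp TR^{-\gamma_z}\ \text{ for }R\leq T^{1/z},\qquad n(R)\asymp T^\gamma R^{-\gamma-z\alpha}\ \text{ for }R\geq T^{1/z}.
\end{equation}
Consider the eddies with $\xi>\xi_0$ and $R>\lambda$ that meet $B(0,L\lambda)$ and whose amplitude exceeds $\lambda'\hx$ at some time in $[0,T]$. By \eqref{G}, their expected number is at most
\begin{equation}\label{count}
C(1+L)^dQ(\lambda,\lambda';\xi_0).
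\end{equation}

Let $0\leq\xi_0<\lambda^{-z}$ and $k>4\lambda$. Let $W$ be the part of the driving field that consists of $U$, of all Gaussian and jump components with $\xi\leq\xi_0$, and of the large eddies with $\xi>\xi_0$.

\begin{lemma}\label{lem:red}
Put $\mathcal R(t)=Y(t)-\int_0^t\nabla\Phi(\omega_s,Y(s))\,W(s,Y(s))\,ds$. Let $\varsigma$ be the exit time of $Y$ from $B(0,L\lambda)$. There is a constant $C_2$ such that, for all $L,r>0$,
\begin{equation*}
P\Big(\sup_{t\leq T\wedge\varsigma}|\mathcal R(t)|>C_2\lambda+r\Big)\leq\frac{C}{r^2}\big(\Xi(\lambda)+\lambda^2Q(\lambda,\lambda;\xi_0)\big)+C(1+L)^dT\lambda^{-3}.
\end{equation*}
\end{lemma}

\begin{proof}
The function $t\mapsto\Phi^e(\omega_t,Y(t))$ has finitely many jumps, all at births, and is absolutely continuous between them. We first justify the chain rule. Near a fixed time $t$ and on a bounded set, $\Phi^e$ is a Lipschitz function of $x$ and of finitely many amplitudes, and these amplitudes have a joint density. By Rademacher's theorem, almost surely and for almost every $x$, the function $\Phi^e(\omega_t,x)$ is differentiable in $(t,x)$, with time derivative
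\begin{equation*}
-\sum_i\xi_ia_i(t)\,\partial_aD\Phi(w_i,a_i(t),\omega_t^i,x).
\end{equation*}
This property is covariant. It therefore holds almost surely at $x=0$, and at $x=Y(t)$ by Lemma \ref{lem:inv}. By Fubini's theorem it holds along the path for almost every $t$.

In the notation of Lemma \ref{lem:fb}, with $g_1=D\Phi$ and $g_2=h\,\partial_aD\Phi$, we have shown that
\begin{equation*}
\Phi^e(\omega_t,Y(t))-\Phi^e(\omega_0,0)=\Sigma_{g_1}(t)-I^-_{g_2}(t)+\int_0^t\nabla\Phi^e\cdot(V^{[k]}+U)\,ds .
\end{equation*}
Integration by parts gives $\int g_1\,\mu(da)=\int M\,\partial_aD\Phi\,da=\int g_2\,\mu(da)$. Hence $I^+_{g_1}=I^+_{g_2}$, and
\begin{equation*}
\Sigma_{g_1}-I^-_{g_2}=(\Sigma_{g_1}-I^+_{g_1})+(I^+_{g_2}-I^-_{g_2}).
\end{equation*}
We have $m(a)\leq CM(a)/a$ for $a\geq1$, and $\xi R^2=R^{2-z}$ with $2-z>1$. So (c) and Mecke's formula give, for $j=1,2$,
\begin{equation*}
\E\int(|g_j|+g_j^2)\,\xi\,d\rho\,d\mu\leq C\,\E\sum_{i\in\mathcal I(\omega_0,0)}R_i^{2-z}\leq C\,\E S(\omega_0,0)^{2-z}.
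\end{equation*}
By Lemma \ref{lem:chain} this is at most $C+C\int_1^\lambda l^{1-z}v(l)dl\leq C\,\Xi(\lambda)/T$. Lemma \ref{lem:fb} now yields
\begin{equation*}
\E\sup_{t\leq T}|\Sigma_{g_1}(t)-I^-_{g_2}(t)|^2\leq C\,\Xi(\lambda).
\end{equation*}

Next consider $\int\nabla\Phi^e\cdot(V^{[k]}+U-W)\,ds$. By (b), the strong eddies with $a\geq2\vartheta$ contribute nothing. To the rest we apply Lemma \ref{lem:weak} with $\phi=\nabla\Phi^e$, $\eps=4$ and $a_0=2\vartheta$. The resulting bound is $C\int_{\xi_0}^1T\hx^{-1}\vartheta^2G(\vartheta)\pi(d\xi)$. The ranges $R<K$, $K\leq R\leq\lambda$ and $R>\lambda$ contribute at most
\begin{equation*}
CTK^2,\qquad C\int_1^\lambda Rn(R)\,dR,\qquad C\lambda^2Q(\lambda,\lambda;\xi_0),
\end{equation*}
respectively.

Finally, cover $[0,T]$ by unit intervals and $B(0,L\lambda)$ by balls of radius $C_1\lambda$. By Lemma \ref{lem:chain} and (a), $|\Phi(\omega_t,x)-x|\leq2\sqrt d\,C_1\lambda$ on $[0,T]\times B(0,L\lambda)$, outside an event of probability $C(1+L)^dT\lambda^{-3}$. Chebyshev's inequality gives the claim with $C_2=4\sqrt d\,C_1$.
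\end{proof}

Lemma \ref{lem:red} concerns only the path inside a bounded set and is uniform in $k$. It therefore remains true for $k=\infty$, which we assume from now on.

Take $U=0$, $\xi_0=0$, $r=\lambda$ and $L=C_2+2$. If no large eddy meets $B(0,L\lambda)$, then $Y=\mathcal R$ up to time $T\wedge\varsigma$. With \eqref{count} we obtain
\begin{equation}\label{tail}
P\Big(\sup_{t\leq T}|Y(t)|\geq(C_2+2)\lambda\Big)\leq C\big(Q(\lambda,\lambda)+\lambda^{-2}\Xi(\lambda)\big).
\end{equation}
For fixed $T$ and $K$ the right side tends to zero as $\lambda\to\infty$. So the solution of \eqref{ode} does not explode.

We now impose the assumptions of Theorem \ref{thm1} on $H$ and set $A=T^H$ and $K=\log T$. Since $\gamma_z>z$, we have $A=o(T^{1/z})$.

\begin{lemma}\label{lem:size}
Fix $\eta,L>0$ and $J\geq0$. As $T\to\infty$, the upper limits of the following quantities are bounded as shown:
\begin{center}
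\begin{tabular}{c|ccc}
& case (I) & case (II) & case (III)\\ \hline
$Q(\eta A,LA;J/T)$ & $C\eta^{\gamma-\gamma_z}L^{-\gamma}$ & $CL^{-1-\alpha}$ & $CL^{-\bb}(1+J)^{1+\alpha-\bb}$\\
$A^{-2}\Xi(\eta A)$ & $C\eta^{2-\gamma_z}$ & $0$ & $0$
\end{tabular}
\end{center}
In case (I), the part of $Q$ coming from $LA\hx\leq1$ tends to zero.
\end{lemma}

\begin{proof}
The second row follows from \eqref{n} and $H>1/2$, since $\gamma_zH=1$ in case (I) and $\gamma_zH>1$ otherwise. For $0<g<1+\alpha$ and $\lambda\leq T^{1/z}$ we have
\begin{equation}\label{power}
\int_0^{\lambda^{-z}}\hx^{1-g}\pi(d\xi)\leq C_g\lambda^{-z(1+\alpha-g)}.
\end{equation}

In case (I), \eqref{power} with $g=\gamma$ gives the stated bound for the part $LA\hx>1$. For the other part use $G(a)\leq a^{-g}$ for $a\leq1$, with $g=\max(\bb,1+\alpha)$. That part is $O(A^{-g}T^{g-\alpha}\log T)$, which tends to zero because $1-\alpha/g<H$.

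In case (II) the function $aG(a)$ is nonincreasing. So $Q\leq CT(LA)^{-1-\alpha}\int_0^\infty a^\alpha G(a)da$, and the integral is finite.

In case (III) we have $\bb>1+\alpha$. Choose $0<g<\min(\gamma,1+\alpha)$ with $((1-z)g+z(1+\alpha))H>1$, and use $G(a)\leq a^{-\bb}+a^{-g}$. The second term contributes $o(1)$ by \eqref{power}. The first contributes at most $CL^{-\bb}\int_J^\infty(1+x)^{1-\bb}x^{\alpha-1}dx$.
\end{proof}

Take $U=0$, $\lambda=\eta A$ and $\xi_0=J/T$, and put
\begin{equation*}
\mathcal E_{\eta,J}(t)=Y(t)-\int_0^tW(s,Y(s))\,ds .
\end{equation*}

\begin{lemma}\label{lem:err}
The variables $A^{-1}\sup_{t\leq T}|Y(t)|$ are tight as $T\to\infty$. For every $\eps>0$,
\begin{equation*}
\limsup_{T\to\infty}P\Big(\sup_{t\leq T}|\mathcal E_{\eta,J}(t)|>\eps A\Big)\to0 .
\end{equation*}
Here $J=0$ and $\eta\to0$ in cases (I) and (II). In case (III), first $J\to\infty$ and then $\eta\to0$.
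\end{lemma}

\begin{proof}
Tightness follows from \eqref{tail} and Lemma \ref{lem:size} with $\eta=L\to\infty$. Given tightness, Lemmas \ref{lem:red} and \ref{lem:size} prove the second claim with $\mathcal R$ in place of $\mathcal E_{\eta,J}$. It remains to show that, for fixed $\eta$ and $J$,
\begin{equation*}
\sup_{t\leq T}\Big|\int_0^t(\nabla\Phi-\mathrm{Id})\,W\,ds\Big|=o_P(A).
\end{equation*}
By tightness, \eqref{count} and Lemma \ref{lem:size}, for large $L'$ the particle is unlikely to meet an eddy with $R>\eta A$ and amplitude above $L'A\hx$. We may thus remove these terms from $W$. Apply Lemma \ref{lem:weak} to what is left, with $\phi=\nabla\Phi^e-e$ and $a_0=L'A\hx$. This $\phi$ does not depend on eddies with $R>\lambda$, and $\E|\phi|^2\to0$ by Lemma \ref{lem:chain}, because $K\to\infty$. The second moment is therefore $o(1)(L'A)^2Q(\eta A,L'A)=o(A^2)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}

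\begin{proof}[Proof of Theorem \ref{thm1}]
Global existence was shown after \eqref{tail}. By tightness we may work on the event $\sup_{t\leq T}|Y(t)|\leq LA$, with $L$ large and fixed. Replacing $T$ by a multiple of $T$, it suffices to consider times $t\leq1$.

\medskip
\textit{Case (III).} By \eqref{count} and Lemma \ref{lem:size}, for large $J$ it is unlikely that a large eddy with $\xi>J/T$ meets $B(0,LA)$. So in Lemma \ref{lem:err} we may replace $W$ by $V^J$, the part of $V$ with $\xi\leq J/T$. For the same reason, with probability close to one, $V^J$ coincides on $[0,T]\times B(0,LA)$ with the field $\tilde V$ obtained by dropping the amplitudes above $L'A\hx$, if $L'$ is large. By \eqref{G} and the identity $(T/A)^{\bb}=T^\alpha$,
\begin{equation*}
\E|\partial_x^j\tilde V(t,x)|^2\leq C_{j,J,L'}\,T^{-2|j|/z}(A/T)^2
\end{equation*}
for every multi-index $j$. Sobolev's inequality on the ball of radius $T^{1/z}$ gives
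\begin{equation*}
\E\int_0^T\sup_{|x|\leq LA}|\tilde V(s,x)-\tilde V(s,0)|\,ds=O(A^2T^{-1/z})=o(A).
\end{equation*}
The bound with $j=0$ shows that the processes $A^{-1}\int_0^{Tt}\tilde V(s,0)ds$ are tight in $C([0,1],\R^d)$. Hence $A^{-1}Y(Tt)$ is approximated uniformly, in probability, by the tight processes $A^{-1}\int_0^{Tt}V^J(s,0)ds$.

It remains to find the limit of the latter. Put
\begin{equation*}
\psi(\zeta)=\Big\langle\frac b2(\zeta\cdot u(y))^2+\int\big(1-\cos(a\,\zeta\cdot u(y))\big)\mu(da)\Big\rangle,\qquad f=\sum_jf_{t_j}\zeta_j .
\end{equation*}
The joint cumulant function at the times $t_j$ is
\begin{equation*}
-\int_0^J\int_\R\psi\big((T/A)f(\xi,s)\big)\,ds\ \xi\,p(\xi/T)\,T^{-1}d\xi .
\end{equation*}
As $r\to\infty$, $r^{-\bb}\psi(r\zeta)\to\bar c\langle|\zeta\cdot u(y)|^{\bb}\rangle$. For $r\geq1$ this ratio is at most $C(|\zeta|^{\bb}+|\zeta|^{\gamma\wedge1})$. The function $f$ is bounded, and $\int|f|^{\gamma\wedge1}ds=O(1+1/\xi)$. Dominated convergence gives \eqref{Z} with $\xi$ restricted to $(0,J]$. Now let $J\to\infty$. The limit is finite, since $\int|f|^{\bb}ds=O(\xi^{-\bb})$ for $\xi\geq1$ and $\bb>1+\alpha$. The covariance in (III.b) follows from
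\begin{equation*}
\int_\R f_tf_{t'}\,ds=\frac1{2\xi}\int_0^t\int_0^{t'}e^{-\xi|r-r'|}dr'dr .
\end{equation*}

\medskip
\textit{Cases (I) and (II).} Here $J=0$. We say \textit{$\eta$-large} for large with $\lambda=\eta A$.

We first describe the $\eta$-large eddies that meet $B(0,LA)$. The expected number present at time $0$ is at most $C_{L,\eta}\int_{R>\eta A}G(\eta A\hx)\pi(d\xi)$. For any $J'$, the rates above $J'/T$ contribute at most $C_{L,\eta}Q(\eta A,\eta A)/J'$. The rates below contribute $O(T^{-\alpha}(1+(T/A)^{\bb}))$, which tends to zero. So this expected number tends to zero.

In the time scale $T$, births of $\eta$-large eddies have intensity $T\xi p(\xi)d\xi\,m(a)da$ on the set $\{R>\eta A,\ a>\eta A\hx\}$. In case (I) put $\xi=A^{-z}\xi'$ and $a=A^{1-z}a'$. The intensity converges in total variation to the finite measure
\begin{equation}\label{int1}
\alpha\ell\,\xi'^{\alpha}d\xi'\ \gamma c_\infty a'^{-1-\gamma}da'\qquad\text{on }\{\xi'<\eta^{-z},\ a'>\eta\xi'\}.
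\end{equation}
Indeed, the part $a\geq1$ is dominated by a multiple of \eqref{int1}, and the part $a<1$ vanishes by the last claim of Lemma \ref{lem:size}. In case (II) put $\xi=\xi'/A$. Dominated convergence gives the finite limit
\begin{equation}\label{int2}
\alpha\ell\,\xi'^{\alpha}d\xi'\,\mu(da)\qquad\text{on }\{a>\eta\xi'\}.
\end{equation}
Integration over the centers multiplies these intensities by at most $C(1+L/\eta)^d$. So the number of relevant eddies is tight, and so are their ratios $a_j/(\xi_jR_j)$. Eddy $j$ stays $\eta$-large for a time $\xi_j^{-1}\log(a_j/(\eta A\hx_j))=o_P(T)$ after its birth. The birth times are independent and uniform. With probability tending to one, these periods are therefore disjoint and avoid any given finite set of times $Tt$.

Now let $\eta'<\eta$ and apply the last statement to $\eta'$. During the period of an $\eta$-large eddy $j$, no other $\eta'$-large eddy acts on the particle. So
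\begin{equation*}
Y(t)=Y(\tau_j)+\int_{\tau_j}^ta_j(s)u_{w_j}(Y(s))\,ds+\mathcal E_{\eta',0}(t)-\mathcal E_{\eta',0}(\tau_j).
\end{equation*}
Put $\tilde y_j=(Y(\tau_j)-y_j)/R_j$ and $s_j=(a_j-\eta A\hx_j)/(\xi_jR_j)$. By Gronwall's inequality, the integral over the whole period differs from $R_j\Delta_{u_j}(s_j,\tilde y_j)$ by at most $4e^{Cs_j}\sup_{t\leq T}|\mathcal E_{\eta',0}(t)|$. Since $\eta'$ is arbitrary, Lemma \ref{lem:err} shows that this difference is $o_P(A)$. Thus, for each fixed $t$,
\begin{equation}\label{sum}
Y(Tt)=\sum_{0<\tau_j\leq Tt}R_j\Delta_{u_j}(s_j,\tilde y_j)+\mathcal E_{\eta,0}(Tt)+o_P(A),
\end{equation}
where the sum runs over the eddies that are $\eta$-large at birth and have $|\tilde y_j|<1$.

The process $Y$ is predictable and Lebesgue measure is translation invariant. So the points $(\tau_j,\xi_j,a_j,u_j,\tilde y_j)$ have the deterministic compensator $ds\,\xi\pi(d\xi)\mu(da)\sigma(du)dy$, and hence form a Poisson process \cite[Theorem II.4.8]{JS}. The sum in \eqref{sum} is therefore a compound Poisson process. It is symmetric, because the flow of $-u$ is the inverse of the volume-preserving flow of $u$.

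Divide \eqref{sum} by $A$. In case (I) the sum converges to the compound Poisson process with jumps
\begin{equation*}
r\,\Delta_u\Big(\frac{a'-\eta\xi'}{\xi'r},y\Big),\qquad r=\xi'^{-1/z},
\end{equation*}
under the product of \eqref{int1} and $\sigma(du)dy$. In case (II) we have $s_j\to0$, and $\Delta_u(s,y)=su(y)+O(s^2)$. The limiting jumps are then $(a/\xi'-\eta)u(y)$, with \eqref{int2} in place of \eqref{int1}.

Finally let $\eta\to0$. The term $\mathcal E_{\eta,0}$ is negligible by Lemma \ref{lem:err}, and the cumulant functions converge by \eqref{Delta} and dominated convergence. In case (I), the variables $r$ and $s=a'/(\xi'r)$ turn \eqref{int1} into
\begin{equation*}
\alpha\ell z\gamma c_\infty\,r^{-1-\gamma_z}s^{-1-\gamma}\,dr\,ds .
\end{equation*}
Integrating $1-\cos(r\,\zeta\cdot\Delta_u(s,y))$ in $r$ gives the formula in (I). In case (II), integration in $\xi'$ gives the formula in (II).
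\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\textit{Upper bound.} Take $K=K_0$. Let $1\leq\lambda\leq T^{1/z}$. The rates $\xi\leq1/T$ contribute at most $CT^{-\alpha}G(\lambda/T)$ to $Q(\lambda,\lambda)$. On $[1/T,\lambda^{-z}]$ the function $T\xi^{1+\alpha}G(\lambda\xi)$ is piecewise a power, so it is largest at an endpoint or at $1/\lambda$. For $\lambda>T^{1/z}$ we have $Q(\lambda,\lambda)\leq Cn(\lambda)$ by \eqref{n}. Hence $Q(\lambda,\lambda)\leq CF(\lambda)\log T$ for all $\lambda\geq1$, where
\begin{equation*}
F(\lambda)=n(\lambda)+T\lambda^{-1-\alpha}\1_{\{\lambda\leq T\}}+T^{-\alpha}G(\lambda/T)\1_{\{\lambda\leq T^{1/z}\}} .
\end{equation*}
Since $q<2$ and $\Xi(A)\leq CA^2$, Fubini's theorem gives
\begin{equation*}
\int_A^\infty\lambda^{q-3}\Xi(\lambda)\,d\lambda\leq C_qA^q+C_q\int_A^\infty\lambda^{q-1}n(\lambda)\,d\lambda .
\end{equation*}
Integrating \eqref{tail}, we obtain
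\begin{equation*}
\E|Y(T)|^q\leq C_qA^q+C_q\log T\int_A^\infty\lambda^qF(\lambda)\frac{d\lambda}{\lambda}.
\end{equation*}
Each term of $\lambda^qF(\lambda)$ is comparable to a power of $\lambda$ between the points $A$, $T$ and $T^{1/z}$. Beyond $T^{1/z}$ the remaining term decays like a power, because $q<\gamma+z\alpha$. The first term is thus largest, up to a constant, at $A$ or $T^{1/z}$, the second at $A$ or $T$, and the third at one of the three points. These values are at most of order $T^{qH}$ at $A$, $T^{q-\alpha}$ at $T$, and $T^{\gamma-\alpha+(q-\gamma)/z}$ at $T^{1/z}$. So $\E|Y(T)|^q$ is at most $C_q\log^2T$ times the largest of them.

\medskip
\textit{Lower bound.} Theorem \ref{thm1} and Fatou's lemma give $\E|Y(T)|^q\geq c_qT^{qH}$ for large $T$. Let $r=T^\theta$ with $\max(1,H)<\theta<1/z$. We show that, for large $T$,
\begin{equation}\label{lower}
P(|Y(T)|>cr)\geq c\,T^{-\alpha}(T/r)^\gamma .
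\end{equation}
This gives the exponent $\gamma-\alpha+\theta(q-\gamma)$. Letting $\theta\to1/z$ yields the third term of $\tau(q)$. If $H\leq1$, letting $\theta\to1$ yields the second. If $H>1$, the second term is smaller than the first.

Let $\Gamma$ be the set of eddies born in $[0,T/2]$ with $\xi\in[1/T,2/T]$, initial amplitude in $[r/T,2r/T]$ and center in the cube $[-2T^{1/z},2T^{1/z}]^d$. Its intensity is $|\Gamma|\asymp T^{-\alpha}(T/r)^\gamma$, which tends to zero. Draw one eddy from the normalized intensity on $\Gamma$, independently of $\Lambda$. Extend its velocity periodically in space, with period $4T^{1/z}$, and call the result $U$. This field is spatially stationary, with $|U|\leq2r/T$ and $|\nabla U|\leq CrT^{-1-1/z}$. On $B(0,T^{1/z})$ it coincides with the velocity of the drawn eddy. Also, $|\int_0^TU(s,0)ds|\geq c_1r$ with probability at least $c_1$, for some constant $c_1>0$.

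Let $Y^U$ be the trajectory of $V+U$. Apply Lemma \ref{lem:red} with $\lambda=\eps r$, $K=\log T$, $\xi_0=0$ and $L\lambda=(4\sqrt d+1)r$, where $\eps$ is small and fixed. We have $Q(\lambda,\lambda)\leq CF(\lambda)\log T\to0$ and $\lambda^{-2}\Xi(\lambda)\to0$. So, with probability tending to one, no large eddy meets $B(0,L\lambda)$ and
\begin{equation*}
\Big|Y^U(t)-\int_0^t\nabla\Phi\,U\,ds\Big|\leq(C_2+1)\eps r,\qquad t\leq T\wedge\varsigma .
\end{equation*}
The integral is at most $4\sqrt d\,r$ in norm, so $\varsigma>T$ on this event. By Lemma \ref{lem:inv}, applied for finite $k$, and Lemma \ref{lem:chain}, replacing $\nabla\Phi$ by the identity changes the integral by $o_P(r)$. Replacing $U(s,Y^U(s))$ by $U(s,0)$ changes it by $O(r^2T^{-1/z})=o(r)$. For small $\eps$ and large $T$ we conclude that $P(|Y^U(T)|>c_1r/2,\ \varsigma>T)\geq c_1/2$.

On this event $Y^U$ is the trajectory of $V$ with the single drawn eddy added. By Mecke's formula, the probability that $\Gamma$ contains exactly one eddy and that $|Y(T)|>c_1r/2$ is at least $|\Gamma|(c_1/2-|\Gamma|)$. This proves \eqref{lower}.
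\end{proof}

\end{document}
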